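\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\En}{\mathcal E}
\newcommand{\LL}{\mathscr L}
\newcommand{\rw}{\mathrm{rw}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Spectral convergence of graph Laplacians on sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sample i.i.d.\ points from a closed sub-Riemannian manifold and join those at Carnot--Carath\'eodory distance at most $r$. We prove that the eigenvalues and eigenspaces of the degree-normalized Laplacian of this graph converge. The result covers every bracket-generating structure, including singular and rank-varying ones, and the condition on $r$ is necessary up to a constant. The limit is governed by the covariance of the unit ball in the tangent group, and need not be a multiple of the sub-Laplacian. The random walk Laplacian behaves differently. It converges for equiregular structures, its limit splits along singular hypersurfaces, and for some real-analytic structures each of its eigenvalues tends to zero.
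\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Motivation}

Spectral embedding methods \cite{BN03,CL} represent data by the low eigenvectors of a neighbourhood graph. For samples from a Riemannian manifold, these eigenvectors approximate the eigenfunctions of a weighted Laplace--Beltrami operator \cite{BN06,BIK14,GTS,GGHS,CG,CW}. The theory extends to several kinds of singular spaces \cite{Lu,Aino,Inagaki}, all of which look Euclidean around almost every point.

Sub-Riemannian manifolds are the basic class of spaces for which this fails. Motion is allowed only along prescribed vector fields, and small balls resemble balls in a nilpotent group. Even the power of $r$ that gives the volume of a ball may change from point to point. Such geometries model positions and orientations in vision, where spectral methods are used for grouping \cite{SC}.

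Several related questions have been studied. Lebeau and Michel \cite{LM} analysed the spectrum of a random walk that follows the flows of given H\"ormander vector fields. Averages over small balls in Carnot groups are treated in \cite{FP,AKS}. Burago, Ivanov and Kurylev \cite{BIK19} proved stability of the spectrum of ball averages on metric measure spaces at a fixed radius. Pointwise limits of graph Laplacians for non-Euclidean norms appear in \cite{KMZS}. None of these works identifies the spectral limit of a graph built from random points and their sub-Riemannian distances, and we are not aware of such a result in the literature.

We solve this problem for all closed sub-Riemannian manifolds, with the degree normalization that corresponds to $\alpha=1/2$ in \cite{CL}. We also show that on singular structures the normalization cannot be omitted.

\subsection{Two graph Laplacians}

Let $X_1,\dots,X_n$ be points of a metric space $(\M,\rho)$ and let $r>0$. Put
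\[
A_{ij}=\mathbf 1\{\rho(X_i,X_j)\le r\},\qquad N_i=\sum_{j=1}^nA_{ij},
\]
where the term $j=i$ is included. The \emph{degree-normalized Laplacian} and the \emph{random walk Laplacian} act on $u\in\R^n$ by
\[
(\LL u)_i=\frac2{r^2}\sum_j\frac{A_{ij}}{\sqrt{N_iN_j}}(u_i-u_j),\qquad
(\LL^{\rw}u)_i=\frac2{r^2}\sum_j\frac{A_{ij}}{N_i}(u_i-u_j).
\]
Neither requires knowledge of a dimension. The first is self-adjoint for the uniform weights, the second for weights proportional to $N_i$. In each case $\|\cdot\|_n$ is the corresponding norm, normalized as in Section~\ref{sec:cells}; for $\LL$ it is $\|u\|_n^2=n^{-1}\sum_iu_i^2$. We write $0=\lambda_1\le\dots\le\lambda_n$ for the eigenvalues and $\hat P_k$ for the orthogonal projection onto the span of the first $k$ eigenvectors. A function $f$ on $\M$ is identified with the vector $(f(X_i))_{i\le n}$ when needed.

\subsection{Sub-Riemannian balls and the limit operators}

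Let $\M$ be a closed connected smooth manifold of dimension $d$. Let $Y_1,\dots,Y_m$ be smooth vector fields whose iterated brackets span every tangent space. The Carnot--Carath\'eodory distance $\rho(x,y)$ is the least time needed to go from $x$ to $y$ along a curve with $\dot\gamma=\sum_\ell a_\ell Y_\ell(\gamma)$ and $|a|\le1$. It is a geodesic distance that induces the topology of $\M$.

The \emph{growth vector} at $x$ lists the dimensions $d_k(x)$ of the spans at $x$ of the brackets of length at most $k$. A point is \emph{regular} if the growth vector is constant near it, and the structure is \emph{equiregular} if all points are regular.

Fix a probability measure $\mu$ with a smooth positive density. Let $B(x,r)$ be the closed ball and $V(x,r)=\mu(B(x,r))$. Write $Yf=(Y_1f,\dots,Y_mf)$ and $E_x=\{Yf(x):f\in C^\infty(\M)\}\subseteq\R^m$. By Lemma~\ref{lem:cov}, there is a unique symmetric matrix $\Sigma(x)$ that vanishes on $E_x^\perp$ and satisfies
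\begin{equation}\label{eq:Sigma}
\langle\Sigma(x)Yf(x),Yf(x)\rangle=\lim_{r\to0}\frac1{r^2V(x,r)}\int_{B(x,r)}(f(y)-f(x))^2\,d\mu(y)
\end{equation}
for all smooth $f$. It is the covariance of the horizontal part of a uniform point in the unit ball of the tangent space at $x$. Its eigenvalues on $E_x$ lie in $[c,1]$, with $c>0$ independent of $x$.

Let $\mathcal W=\{f\in L^2(\mu):Yf\in L^2(\mu)\}$. Smooth functions are dense in $\mathcal W$ \cite{GN}, and the embedding in $L^2(\mu)$ is compact (Lemma~\ref{lem:smooth}). Let $H$ be the self-adjoint operator of the form
\[
\En(f,g)=\int\langle\Sigma\,Yf,Yg\rangle\,d\mu,\qquad f,g\in\mathcal W,
\]
and let $0=\nu_1<\nu_2\le\dots$ be its eigenvalues. The sub-Laplacian is the operator obtained when $\Sigma$ is replaced by the identity.

The random walk Laplacian needs a hypothesis on the singular set.

\begin{assumption}\label{ass:Z}
There are $Q>0$, $a\ge1$ and a compact embedded smooth hypersurface $Z$ such that some $Y_\ell$ is transversal to $Z$ at each of its points, and
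\[
V(x,r)\asymp r^Q(\rho_Z(x)+r)^a,\qquad x\in\M,\ r\le1,
\]
where $\rho_Z=\rho(\cdot,Z)$. We allow $Z=\emptyset$, with $\rho_Z=1$.
\end{assumption}

By the volume estimates of \cite{NSW}, this covers all equiregular structures. It also covers the Grushin structure $\partial_x$, $\sin x\,\partial_y$ on the two-torus ($Q=2$, $a=1$) and the Martinet structure $\partial_x$, $\partial_y+\cos x\,\partial_z$ on the three-torus ($Q=4$, $a=1$).

Under Assumption~\ref{ass:Z}, the limit $w(x)=\lim_{r\to0}r^{-Q}V(x,r)$ exists off $Z$ and satisfies $w\asymp\rho_Z^a$. Let $H^{\rw}$ be the operator on $L^2(w\mu)$ with form $\int\langle\Sigma\,Yf,Yg\rangle w\,d\mu$. The form domain consists of all $f\in L^2(w\mu)$ whose derivatives $Yf$, taken on $\M\setminus Z$, lie in $L^2(w\mu)$. Its spectrum $\nu_1^{\rw}\le\nu_2^{\rw}\le\dots$ is discrete (Lemma~\ref{lem:weighted}).

\subsection{Two main theorems}

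From now on $X_1,\dots,X_n$ are i.i.d.\ with law $\mu$. The admissible radii are described by
\[
\Theta_\kappa(n,r)=\int_\M\frac{e^{-\kappa nV(x,r)}}{V(x,r)}\,d\mu(x).
\]

\begin{thm}\label{thm:main}
There are positive constants $r_0,c,C$ and $\kappa<\kappa'$, depending only on $\M$, $Y_1,\dots,Y_m$ and $\mu$, with the following properties.
\begin{enumerate}
\item[(i)] For all $n$ and $r\le r_0$, with probability at least $1-C\Theta_\kappa(n,r)$,
\[
c\min(\nu_k,r^{-2})\le\lambda_k(\LL)\le C\min(\nu_k,r^{-2})\qquad\text{for all }k\le n.
\]
\item[(ii)] Suppose that $r=r_n\to0$ and $\Theta_\kappa(n,r_n)\to0$. Then $\lambda_k(\LL)\to\nu_k$ in probability for every $k$. If $\nu_k<\nu_{k+1}$, then $\|\phi-\hat P_k\phi\|_n\to0$ in probability for every $\phi$ in the span of the first $k$ eigenfunctions of $H$.
\item[(iii)] If $r_n\to0$ and $\Theta_{\kappa'}(n,r_n)\not\to0$, then $\limsup_n\PP(\lambda_2(\LL)=0)>0$. In particular, the conclusion of (ii) fails.
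\end{enumerate}
\end{thm}

The hypothesis of (ii) holds once $n\inf_xV(x,r)$ exceeds a large multiple of $\log n$. The singular set can determine the threshold. For the Grushin structure it is $nr^3\asymp\log(1/r)$, although $V(x,r)\asymp r^2$ at almost every point.

\begin{thm}\label{thm:rw}
Let Assumption~\ref{ass:Z} hold, and let $r_n\to0$ and $\Theta_\kappa(n,r_n)\to0$. Then $\lambda_k(\LL^{\rw})\to\nu_k^{\rw}$ in probability for every $k$. If $\nu^{\rw}_k<\nu^{\rw}_{k+1}$, then $\|\phi-\hat P_k\phi\|_n\to0$ in probability for every bounded $\phi$ in the span of the first $k$ eigenfunctions of $H^{\rw}$. The kernel of $H^{\rw}$ is spanned by the indicators of the components of $\M\setminus Z$.
\end{thm}

Thus spectral clustering with $\LL^{\rw}$ cuts the sample along $Z$, even though the density is smooth and positive and the graph is connected with probability tending to one. This resembles the confinement found by Boscain and Laurent \cite{BL} for almost-Riemannian Laplace--Beltrami operators. Their weight blows up at $Z$, whereas ours vanishes there.

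Two examples complement the theorems.

\begin{prop}\label{prop:aniso}
Let $\M$ be the product of a three-dimensional Heisenberg nilmanifold, with its standard fields $Y_1,Y_2$, and a circle, with unit field $Y_3$. Let $\mu$ be the invariant measure. Then
\[
H=-\tfrac17\big(2\theta(Y_1^2+Y_2^2)+Y_3^2\big)\qquad\text{for some }\theta>\tfrac12.
\]
In particular, $H$ is not a multiple of the sub-Laplacian.
\end{prop}

\begin{prop}\label{prop:collapse}
On the two-torus with the uniform measure, let $Y_1=\partial_x$ and $Y_2=\sin x\,(\sin x-\frac12\sin^2y)\,\partial_y$. If $r_n\to0$ and $\Theta_\kappa(n,r_n)\to0$, then $\lambda_k(\LL^{\rw})\to0$ in probability for every $k$.
\end{prop}

The generality of Theorem~\ref{thm:main} has a price. We obtain no rate in (ii), whereas rates are known in the Riemannian case \cite{GGHS,CG,CW}. We also do not determine the optimal constant between $\kappa$ and $\kappa'$.

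\subsection{The Riemannian argument and its replacement}

The Riemannian proofs in \cite{BIK14,GGHS,CG} interpolate a vector $u$ by a function whose energy is at most $1+o(1)$ times the graph energy of $u$. The sharp constant comes from a radial mollifier and from the uniform closeness of small balls to Euclidean ones. Neither tool is available here. Near a singular set there are, for every $r$, balls that are far from their tangent model.

We use an interpolation $I$ that loses a constant factor, in the manner of the discretizations in \cite{CSC}. We then recover the exact limit from the identity
\[
\En_n(\phi,u)=\En(\phi,Iu)+o(1),
\]
in which $\En_n$ is the graph energy and $\phi$ is a fixed smooth function. It holds uniformly over vectors $u$ of bounded energy. To prove it we smooth $u$ at a scale $Rr$. The rough part drops out because balls in a group have no drift. The smooth part is nearly linear at scale $r$, so it only sees the covariance $\Sigma$. This is a form of the test function method of homogenization theory \cite{MT}. It needs information about tangent spaces at almost every point only, with no uniformity.

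\paragraph{Conventions.} Constants $c,C>0$ may change from line to line. They depend on the structure and on $\mu$, and in Sections~\ref{sec:limit} and~\ref{sec:proofs} also on the fixed test functions. The symbol $\asymp$ denotes two-sided bounds with such constants. We write $f_B$ for the $\mu$-average of $f$ over $B$, and $Y^2f$ for the matrix $(Y_kY_\ell f)$. Radii are always assumed sufficiently small.

\section{Graph energies up to constants}\label{sec:coarse}

We use three known properties of H\"ormander vector fields on a closed manifold. They hold uniformly in $x\in\M$ and in small $s>0$.
\begin{description}
\item[(C1)] (Doubling \cite{NSW}.) $V(x,2s)\le CV(x,s)$.
\item[(C2)] (Poincar\'e inequality \cite{Jer}.) For $B=B(x,s)$ and $f\in\mathcal W$,
\[
\int_B(f-f_B)^2\,d\mu\le Cs^2\int_B|Yf|^2\,d\mu.
\]
\item[(C3)] (Bump functions \cite{NS}.) There is a smooth $\chi:\M\to[0,1]$, equal to $1$ on $B(x,s)$ and supported in $B(x,C_3s)$, with $s|Y\chi|+s^2|Y^2\chi|\le C$.
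\end{description}

\subsection{A common notation and a good event}\label{sec:cells}

Both Laplacians are the operators of a form
\[
\En_n(u,v)=\frac1{r^2}\sum_{i,j}c_{ij}(u_j-u_i)(v_j-v_i)
\]
with respect to an inner product $\langle u,v\rangle_n=\sum_im_iu_iv_i$. We treat two settings together.

\emph{Setting (N)} concerns $\LL$. Here $U=\M$, $w_r=w=1$, and
\[
m_i=\frac1n,\qquad c_{ij}=\frac{A_{ij}}{n\sqrt{N_iN_j}},\qquad c_r(x,y)=\frac{\mathbf 1\{\rho(x,y)\le r\}}{\sqrt{V(x,r)V(y,r)}}.
\]

\emph{Setting (R)} concerns $\LL^{\rw}$. We suppose that $V(x,r)\le Cr^Q$ on $\M$. We also suppose that there is an open set $U$ of full measure on whose compact subsets $r^{-Q}V(x,r)$ is bounded below. We put $w_r=r^{-Q}V(\cdot,r)$ and
\[
m_i=\frac{N_i}{n^2r^Q},\qquad c_{ij}=\frac{A_{ij}}{n^2r^Q},\qquad c_r(x,y)=\frac{\mathbf 1\{\rho(x,y)\le r\}}{r^Q}.
\]
On $U$, the limit $w=\lim_{r\to0}w_r$ exists by (C4) below. Assumption~\ref{ass:Z} gives this setting with $U=\M\setminus Z$.

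In both settings $w_r\le C$, and $c_r(x,y)\asymp w_r(x)/V(x,r)$ when $\rho(x,y)\le r$. By (C1), the values of $w_r$ at points within distance $Cr$ are comparable. We write $\En(f,g)=\int\langle\Sigma Yf,Yg\rangle w\,d\mu$, and abbreviate $\En(f)=\En(f,f)$ and $\En_n(u)=\En_n(u,u)$.

Choose a maximal set of points $x_a$ at mutual distances greater than $r/8$. Let $(Q_a)$ be a Borel Voronoi partition, so that
\[
B(x_a,r/16)\subseteq Q_a\subseteq B(x_a,r/8).
\]
Call $a$ and $b$ \emph{neighbours} if $\rho(x_a,x_b)\le r/2$; this includes $a=b$. Sample points in neighbouring cells are adjacent in the graph. We write $i\in Q_a$ for $X_i\in Q_a$, and let $n_a$ be the number of such $i$. Define the event
\[
\Omega=\{\tfrac12n\mu(Q_a)\le n_a\le2n\mu(Q_a)\text{ for all }a\}.
\]

\begin{lemma}\label{lem:event}
There is $\kappa>0$ such that $\PP(\Omega^c)\le C\Theta_\kappa(n,r)$. On $\Omega$ the graph is connected, and
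\begin{equation}\label{eq:sizes}
N_i\asymp nV(X_i,r),\qquad m_i\asymp\frac{w_r(X_i)}n,\qquad c_{ij}\asymp\frac{c_r(X_i,X_j)}{n^2},\qquad \sum_jc_{ij}\le\frac Cn.
\end{equation}
If $\Theta_\kappa(n,r_n)\to0$, then $nV_*\to\infty$, where $V_*=\inf_xV(x,r_n)$.
\end{lemma}

\begin{proof}
For $x\in Q_a$ we have $\mu(Q_a)\le V(x,r)\le C\mu(Q_a)$. By Chernoff's bound, the condition on $n_a$ fails with probability at most
\[
2e^{-n\mu(Q_a)/8}\le C\int_{Q_a}\frac{e^{-\kappa nV(x,r)}}{V(x,r)}\,d\mu(x)
\]
for a suitable $\kappa$. Summing over $a$ gives the first claim.

The ball $B(X_i,r)$ contains the cell of $X_i$ and is covered by cells contained in $B(X_i,2r)$. This gives the estimate for $N_i$, and the rest of \eqref{eq:sizes} follows. Any two cells are joined by a chain of neighbours, obtained by following a geodesic in steps of length at most $r/4$. Hence the graph is connected on $\Omega$.

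Finally, integrating over $B(x,r)$ only gives $\Theta_\kappa\ge c\exp(-CnV(x,r))$ for every $x$.
\end{proof}

\subsection{Interpolation}

For $u\in\R^n$, let $\bar u$ be the step function whose value $\bar u_a$ on $Q_a$ is the average of $u_i$ over $i\in Q_a$. Let $(\psi_a)$ be the partition of unity of Lemma~\ref{lem:smooth} for the points $x_a$ and $s=r/8$. On $\Omega$ we define
\[
Iu=\sum_a\bar u_a\psi_a\in C^\infty(\M).
\]

\begin{lemma}\label{lem:interp}
On $\Omega$, for every $u$ there are numbers $e_a\ge0$ such that
\[
\sum_a\mu(Q_a)w_r(x_a)e_a^2\le C\En_n(u)
\]
and, on each cell $Q_a$,
\[
|YIu|\le Ce_a,\qquad |Iu-\bar u_a|\le Cre_a,\qquad \frac1{n_a}\sum_{i\in Q_a}(u_i-\bar u_a)^2\le r^2e_a^2.
\]
Consequently,
\begin{equation}\label{eq:interp}
\int|YIu|^2w_r\,d\mu+\frac1{r^2}\int(Iu-\bar u)^2w_r\,d\mu+\frac1{r^2}\|u-\bar u\|_n^2\le C\En_n(u).
\end{equation}
\end{lemma}

\begin{proof}
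Set $L=C_3+1$ and
\[
D_{ab}=\frac1{n_an_b}\sum_{i\in Q_a,\,j\in Q_b}(u_i-u_j)^2,\qquad e_a^2=\frac1{r^2}\sum_{b:\,\rho(x_a,x_b)\le Lr}D_{ab}.
\]
We have $(\bar u_a-\bar u_b)^2\le D_{ab}$, and the variance of $u$ on $Q_a$ is $D_{aa}/2$. On $Q_a$ we can write $Iu-\bar u_a=\sum_b(\bar u_b-\bar u_a)\psi_b$. The sum has boundedly many nonzero terms, all with $\rho(x_a,x_b)\le Lr$. This gives the three bounds on $Q_a$.

For neighbours $a,b$, \eqref{eq:sizes} gives
\[
\mu(Q_a)w_r(x_a)D_{ab}\le C\sum_{i\in Q_a,\,j\in Q_b}c_{ij}(u_i-u_j)^2.
\]
The numbers $D_{ab}^{1/2}$ satisfy the triangle inequality, because they are $L^2$ norms of differences of independent draws from the cells. A pair with $\rho(x_a,x_b)\le Lr$ is joined by a chain of neighbours of bounded length. By (C1), each pair of neighbours occurs in boundedly many such chains. Summation proves the bound on $\sum_a\mu(Q_a)w_r(x_a)e_a^2$, and \eqref{eq:interp} follows.
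\end{proof}

\subsection{Comparison of all eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We work in setting (N), on $\Omega$, and use $\En(f)\asymp\|Yf\|_2^2$. For step functions, $\|\cdot\|_n$ and $\|\cdot\|_2$ are comparable. Hence \eqref{eq:interp} gives
\[
\En(Iu)\le C\En_n(u),\qquad \|u\|_n^2\le C\|Iu\|_2^2+Cr^2\En_n(u).
\]
If $\lambda_kr^2$ is below a small constant, then $\|u\|_n\le C\|Iu\|_2$ on the span of the first $k$ eigenvectors. The min-max principle then gives $\nu_k\le C\lambda_k$. This proves the lower bound.

For $f\in\mathcal W$, let $Pf$ be the step function with values $f_{Q_a}$. Suppose that $i\in Q_a$ and $j\in Q_b$ are adjacent. Then both cells lie in $B(x_a,2r)$, and (C1) and (C2) give
\[
\mu(Q_a)(f_{Q_a}-f_{Q_b})^2+\int_{Q_a}(f-f_{Q_a})^2\,d\mu\le Cr^2\int_{B(x_a,2r)}|Yf|^2\,d\mu.
\]
These balls have bounded overlap. With \eqref{eq:sizes} we obtain
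\[
\En_n(Pf)\le C\En(f),\qquad \|f\|_2^2\le C\|Pf\|_n^2+Cr^2\En(f).
\]
As before, $\lambda_k\le C\nu_k$ if $\nu_kr^2$ is below a small constant. In every case $\lambda_k\le Cr^{-2}$, by the last bound in \eqref{eq:sizes}.
\end{proof}

\section{The limiting energy}\label{sec:limit}

\subsection{Small balls}

We need the following facts about the nilpotent approximation; see \cite{Bel} and \cite[Chapter~10]{ABB}.
\begin{description}
\item[(C4)] At every $x\in\M$ there are privileged coordinates $z=(z_1,\dots,z_d)$ centred at $x$, with integer weights $\omega_i\ge1$ and dilations $\delta_rz=(r^{\omega_i}z_i)_i$, for which the following hold as $r\to0$.

The fields $r\delta_r^*Y_\ell$ converge in $C^\infty_{\rm loc}(\R^d)$ to homogeneous bracket-generating fields $\hat Y_\ell$. Their growth vector at $0$ is that of $Y$ at $x$. The distances $r^{-1}\rho(\delta_rz,\delta_rz')$ converge locally uniformly to the distance $\hat\rho$ of the $\hat Y_\ell$. For each $L$, the sets $\delta_r^{-1}B(x,Lr)$ stay bounded.

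If $x$ is regular, then $\R^d$ is a Carnot group on which the $\hat Y_\ell$ are left-invariant, and Lebesgue measure is a bi-invariant Haar measure.
\end{description}
Let $\hat B$ be the unit ball of $\hat\rho$ around $0$. Its boundary sphere is a null set, because its dilates are pairwise disjoint. Hence, after rescaling, normalized $\mu$ on $B(x,r)$ converges in total variation to normalized Lebesgue measure on $\hat B$. For the same reason $V(x,r)r^{-\sum_i\omega_i}$ has a positive limit.

The vectors $Yz_i(x)$ with $\omega_i=1$ form a basis of $E_x$. We define the linear map $h_x:\R^d\to E_x$ by requiring $\langle Yz_i(x),h_x(z)\rangle=z_i$ for these $i$.

For each pair $x,y$, choose a minimizing control $a:[0,\rho(x,y)]\to\R^m$. Let $h(x,y)$ be the orthogonal projection of $\int a$ onto $E_x$. The possible values of $\int a$ form a compact set with closed graph in $(x,y)$, so the choice can be made Borel. We have $|h(x,y)|\le\rho(x,y)$. Integrating twice along the curve gives, for smooth $f$,
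\begin{equation}\label{eq:Taylor}
|f(y)-f(x)-\langle Yf(x),h(x,y)\rangle|\le\rho(x,y)^2\sup_{B(x,\rho(x,y))}|Y^2f|.
\end{equation}
Applying this to the coordinates of weight one, we get, for fixed $x$,
\begin{equation}\label{eq:hlimit}
r^{-1}h(x,\delta_rz)\to h_x(z)\qquad\text{locally uniformly in }z.
\end{equation}

\begin{lemma}\label{lem:cov}
For every $x$, the limit \eqref{eq:Sigma} exists, and
\[
\Sigma(x)=\frac1{|\hat B|}\int_{\hat B}h_x(z)h_x(z)^\top\,dz.
\]
The map $\Sigma$ is Borel, and $c|e|^2\le\langle\Sigma(x)e,e\rangle\le|e|^2$ for all $x\in\M$ and $e\in E_x$.
\end{lemma}

\begin{proof}
The formula and the upper bound follow from \eqref{eq:Taylor} and \eqref{eq:hlimit}. Measurability follows because $\Sigma(x)$ is the limit of the averages of $r^{-2}h(x,\cdot)h(x,\cdot)^\top$ over $B(x,r)$.

Let $e=Yf(x)$ be a unit vector, and let $y$ be reached from $x$ by following $\sum_\ell e_\ell Y_\ell$ for time $r/2$. On $B(y,r/4)\subseteq B(x,r)$ we have $f-f(x)\ge r/4-o(r)$. By (C1), this ball carries a fixed fraction of $V(x,r)$. The lower bound follows.
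\end{proof}

For smooth fields, the set of non-regular points can have positive measure. The next lemma shows that this does no harm. It is a special case of a principle of Le Donne \cite{LD}, and we give a direct proof.

\begin{lemma}\label{lem:group}
For almost every $x$, the last assertion of (C4) holds.
\end{lemma}

\begin{proof}
The growth vector takes finitely many values, on Borel sets. By (C1), almost every $x$ is a density point, with respect to $\rho$-balls, of the set $S$ on which the growth vector equals that at $x$. For such $x$, every $z\in\R^d$ is a limit of points $z_r$ with $\delta_rz_r\in S$.

At $z_r$, the brackets of length at most $k$ of the fields $r\delta_r^*Y_\ell$ span a space of dimension $d_k(x)$. In the limit, the corresponding brackets of the $\hat Y_\ell$ have rank at most $d_k(x)$ at $z$. Equality holds at $0$, hence near $0$. So $0$ is a regular point for the fields $\hat Y_\ell$. These fields are their own nilpotent approximation at $0$, and we apply (C4) to them.
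\end{proof}

Fix $\phi\in C_c^\infty(U)$, and set
\[
\Psi^0(x,y)=\frac{\phi(y)-\phi(x)}r,\qquad \Psi^1(x,y)=\Psi^0(x,y)\frac{h(x,y)}r,\qquad F=w\,\Sigma\,Y\phi.
\]
Both kernels are bounded on $\{\rho\le r\}$, uniformly in $r$.

\begin{lemma}\label{lem:pointwise}
For almost every $x$, as $r\to0$,
\[
\int c_r(x,y)\Psi^0(x,y)\,d\mu(y)\to0,\qquad \int c_r(x,y)\Psi^1(x,y)\,d\mu(y)\to F(x).
\]
Both integrals are bounded uniformly in $x$ and $r$.
\end{lemma}

\begin{proof}
The bound follows from $c_r\le C/V(x,r)$. Let $x\in U$ be as in Lemma~\ref{lem:group}. All unit balls of the tangent group have the same volume and null boundary. So (C4) gives $V(\delta_rz,r)/V(x,r)\to1$ for every $z$. In both settings, therefore,
\[
V(x,r)\,c_r(x,\delta_rz)\to w(x)\mathbf 1_{\hat B}(z)\qquad\text{for almost every }z.
\]
By \eqref{eq:Taylor}, \eqref{eq:hlimit} and dominated convergence, the two limits are
\[
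\frac{w(x)}{|\hat B|}\int_{\hat B}\langle Y\phi(x),h_x\rangle\,dz\qquad\text{and}\qquad \frac{w(x)}{|\hat B|}\int_{\hat B}\langle Y\phi(x),h_x\rangle h_x\,dz=F(x).
\]
The left-invariant derivatives $\hat Y_\ell h_x$ are constant, so $h_x$ is a group homomorphism. Inversion preserves $\hat B$ and Haar measure, and it changes the sign of $h_x$. Hence the first limit is zero.
\end{proof}

\subsection{Local averages over the sample}

For the rest of this section, $r=r_n\to0$ and $\Theta_\kappa(n,r_n)\to0$. By Lemma~\ref{lem:event}, $\PP(\Omega)\to1$ and $nV_*\to\infty$. Put
\[
\Psi_i^\ell=n\sum_jc_{ij}\Psi^\ell(X_i,X_j),\qquad\ell=0,1.
\]
Let $F_n$ and $w_n$ be the step functions whose values on $Q_a$ are
\[
\frac1{n\mu(Q_a)}\sum_{i\in Q_a}\Psi^1_i\qquad\text{and}\qquad\frac1{\mu(Q_a)}\sum_{i\in Q_a}m_i.
\]
On $\Omega$, the quantities $\Psi_i^\ell$ and $F_n$ are bounded by $C$, and $w_n\asymp w_r$.

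\begin{lemma}\label{lem:LLN}
In probability,
\[
\frac1n\sum_i|\Psi^0_i|^2\to0,\qquad \|F_n-F\|_{L^2(\mu)}\to0,\qquad \|w_n-w\|_{L^2(\mu)}\to0.
\]
Moreover, for $\phi'\in C_c^\infty(U)$, in probability,
\begin{equation}\label{eq:smoothpairs}
\En_n(\phi,\phi')\to\En(\phi,\phi'),\qquad \langle\phi,\phi'\rangle_n\to\int\phi\phi'w\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon_i=|N_i/(nV(X_i,r))-1|$. Given $X_i$, the variable $N_i-1$ is binomial, so $\E\varepsilon_i^2\le C/(nV_*)$ for large $n$. On $\Omega$,
\[
|n^2c_{ij}-c_r(X_i,X_j)|\le Cc_r(X_i,X_j)(\varepsilon_i+\varepsilon_j),\qquad |nm_i-w_r(X_i)|\le C\varepsilon_i.
\]
Replacing $c_{ij}$ by $c_r(X_i,X_j)/n^2$ therefore changes the $\Psi_i^\ell$ by at most $Cn^{-1}\sum_i\varepsilon_i$ on average over $i$.

After this replacement, and given $X_i$, the mean of $\Psi^\ell_i$ is $(n-1)/n$ times the integral in Lemma~\ref{lem:pointwise} at $x=X_i$. Its variance is at most $C/(nV_*)$. Dominated convergence now shows that
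\begin{equation}\label{eq:vertexwise}
\frac1n\sum_i\Big(|\Psi_i^0|+|\Psi_i^1-F(X_i)|+|nm_i-w(X_i)|\Big)\to0
\end{equation}
in probability. Since the $\Psi_i^0$ are bounded on $\Omega$, the first claim follows.

For a bounded Borel function $g$,
\[
\E\sum_a\Big|\frac1n\sum_{i\in Q_a}g(X_i)-\int_{Q_a}g\,d\mu\Big|\le\|g\|_\infty\sum_a\sqrt{\frac{\mu(Q_a)}n}\le\frac{C\|g\|_\infty}{\sqrt{nV_*}}.
\]
The cell averages of $g$ converge to $g$ in $L^1(\mu)$, because the diameters of the cells tend to zero. Taking $g=F$ and $g=w$ and using \eqref{eq:vertexwise}, we get $F_n\to F$ and $w_n\to w$ in $L^1(\mu)$. Boundedness on $\Omega$ upgrades this to $L^2(\mu)$.

Finally, \eqref{eq:Taylor} gives $\En_n(\phi,\phi')=n^{-1}\sum_i\langle\Psi^1_i,Y\phi'(X_i)\rangle+O(r)$ on $\Omega$. So \eqref{eq:smoothpairs} follows from \eqref{eq:vertexwise} and the law of large numbers.
\end{proof}

\subsection{The asymptotic identity}

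\begin{prop}\label{prop:identity}
In both settings, for every $\phi\in C_c^\infty(U)$,
\[
\mathbf 1_\Omega\sup_{\En_n(u)\le1}\big|\En_n(\phi,u)-\En(\phi,Iu)\big|\to0\qquad\text{in probability.}
\]
\end{prop}

\begin{proof}
Choose compact sets $K_0\subseteq K\subseteq U$ such that $\operatorname{supp}\phi$ lies in the interior of $K_0$, and $K_0$ in the interior of $K$. On $K$ we have $w_r\asymp1$. Fix $R\ge1$, put $s=Rr$, and take $n$ large in terms of $R$. The constants below do not depend on $R$.

We work on $\Omega$. Let $\En_n(u)\le1$ and $f=Iu$. Let $g=T_sf$ and $G$ be as in Lemma~\ref{lem:smooth}. That lemma and \eqref{eq:interp} give
\begin{equation}\label{eq:local}
\|Yf\|_{L^2(K)}+\|G\|_{L^2(K_0)}+\|Yg\|_{L^2(K_0)}\le C,\qquad \|f-g\|_{L^2(K_0)}\le CRr.
\end{equation}
Call a cell \emph{relevant} if it meets the $r$-neighbourhood of $\operatorname{supp}\phi$. Relevant cells lie in $K_0$, and $\Psi_i^0$ and $\Psi_i^1$ vanish on all other cells.

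\emph{The rough part.} Let $i\in Q_a$ and $x\in Q_a$. By Lemmas~\ref{lem:interp} and~\ref{lem:smooth},
\[
|u_i-g(X_i)|\le|u_i-\bar u_a|+Cre_a+|f(x)-g(x)|+CrG(x).
\]
Square this, average over $x\in Q_a$, and sum over $i$ in the relevant cells. By \eqref{eq:local}, the sum of $n^{-1}(u_i-g(X_i))^2$ over these $i$ is at most $CR^2r^2$. Since $c_{ij}$ is symmetric,
\begin{equation}\label{eq:rough}
|\En_n(\phi,u-g)|=\frac2{nr}\Big|\sum_i(u_i-g(X_i))\Psi_i^0\Big|\le CR\Big(\frac1n\sum_i|\Psi_i^0|^2\Big)^{1/2}.
\end{equation}

\emph{The smooth part.} Let $i\in Q_a$, $x\in Q_a$ and $A_{ij}=1$. Lemma~\ref{lem:smooth} bounds $|Y^2g|$ by $CG(x)/s$ on $B(x,2r)$. We apply \eqref{eq:Taylor} at $X_i$ and then replace $Yg(X_i)$ by $Yg(x)$. This gives
\[
|g(X_j)-g(X_i)-\langle Yg(x),h(X_i,X_j)\rangle|\le\frac{Cr}RG(x).
\]
Multiply the expression inside the absolute value by $r^{-2}c_{ij}(\phi(X_j)-\phi(X_i))$, average over $x\in Q_a$, and sum over $i$ and $j$. Using \eqref{eq:sizes} and \eqref{eq:local}, we obtain
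\[
\Big|\En_n(\phi,g)-\int\langle Yg,F_n\rangle\,d\mu\Big|\le\frac CR\int_{K_0}G\,d\mu\le\frac CR.
\]
Hence
\begin{equation}\label{eq:smooth}
|\En_n(\phi,g)-\En(\phi,g)|\le\frac CR+C\|F_n-F\|_2.
\end{equation}

\emph{Removal of the smoothing.} Given $\varepsilon>0$, choose a smooth $F':\M\to\R^m$ supported in $K_0$ with $\|F-F'\|_2\le\varepsilon$. Integration by parts and \eqref{eq:local} give
\begin{equation}\label{eq:remove}
|\En(\phi,g-f)|\le C\varepsilon+\Big|\int\langle Y(g-f),F'\rangle\,d\mu\Big|\le C\varepsilon+C_{F'}Rr.
\end{equation}

The bounds \eqref{eq:rough}, \eqref{eq:smooth} and \eqref{eq:remove} do not depend on $u$. Add them and let $n\to\infty$, using Lemma~\ref{lem:LLN}. Then let $R\to\infty$ and $\varepsilon\to0$.
\end{proof}

\section{Remaining proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}(ii) and Theorem \ref{thm:rw}}

We work in setting (N), or in setting (R) under Assumption~\ref{ass:Z}. In both cases we write $\nu_k$ for the limit eigenvalues and $\langle\cdot,\cdot\rangle_w$ for the inner product of $L^2(w\mu)$. The description of the kernel of $H^{\rw}$ is part of Lemma~\ref{lem:weighted}.

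\paragraph{Preparation.} By \cite{GN} and Lemma~\ref{lem:weighted}, there is a countable set $\mathcal D\subseteq C_c^\infty(U)$ that is dense in the form domain. Every subsequence has a further subsequence along which, almost surely, $\Omega$ holds eventually and the limits in Lemma~\ref{lem:LLN} and Proposition~\ref{prop:identity} hold for all $\phi,\phi'\in\mathcal D$. It suffices to prove convergence along such a subsequence, for a fixed outcome with these properties.

\paragraph{Upper bound.} Approximate the first $k$ eigenfunctions by elements of $\mathcal D$. Then \eqref{eq:smoothpairs} and the min-max principle give $\limsup\lambda_k\le\nu_k$.

\paragraph{Compactness.} Let $u=u^{(n)}$ satisfy $\|u\|_n^2+\En_n(u)\le C$. By \eqref{eq:interp} and $w_n\asymp w_r$,
\[
\int\big((Iu)^2+|YIu|^2\big)w_r\,d\mu\le C.
\]
Multiplying by cutoff functions and using the compactness of $\mathcal W\subseteq L^2(\mu)$, we find a subsequence along which $Iu\to f$ in $L^2_{\rm loc}(U)$. By \eqref{eq:interp}, also $\bar u\to f$ in $L^2_{\rm loc}(U)$.

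In setting (R), Lemma~\ref{lem:weighted} bounds the integral of $(Iu)^2w_r$ over $\{\rho_Z\le\varepsilon\}$ by $C\varepsilon$. The same then holds for $\bar u^2w_r$, up to $O(r^2)$. Since $w\le Cw_r$, it follows that $Iu\to f$ in $L^2(w\mu)$. Moreover, $f$ lies in the form domain and $YIu\to Yf$ weakly in $L^2(w\mu)$.

If $u'$ is a second such sequence, with limit $f'$, then
\begin{equation}\label{eq:inner}
\langle u,u'\rangle_n=\int\bar u\,\bar u'\,w_n\,d\mu+O(r)\to\langle f,f'\rangle_w.
\end{equation}
Here we used that $w_n\le Cw_r\le C$ and that $w_n\to w$ in measure. For $u'=\phi\in\mathcal D$ we have $f'=\phi$, since $I\phi\to\phi$ uniformly.

\paragraph{Identification of the limit.} Let $u_1,\dots,u_k$ be orthonormal eigenvectors for $\lambda_1,\dots,\lambda_k$. By the upper bound, their energies are bounded. From any subsequence we can extract one along which $\lambda_j\to\lambda_j^*$ and $Iu_j\to f_j$ as above, for all $j\le k$. By \eqref{eq:inner}, the $f_j$ are orthonormal. For $\phi\in\mathcal D$, Proposition~\ref{prop:identity} gives
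\[
\En(\phi,f_j)=\lim\En_n(\phi,u_j)=\lim\lambda_j\langle\phi,u_j\rangle_n=\lambda_j^*\langle\phi,f_j\rangle_w.
\]
By density, $f_1,\dots,f_k$ are orthonormal eigenfunctions with eigenvalues $\lambda_1^*\le\dots\le\lambda_k^*$. Hence $\lambda_j^*\ge\nu_j$. Together with the upper bound, this proves $\lambda_j\to\nu_j$.

\paragraph{Eigenspaces.} Let $\nu_k<\nu_{k+1}$, and let $P_k$ be the projection onto the first $k$ eigenfunctions. In the previous step, $f_1,\dots,f_k$ span the range of $P_k$. So for $\phi'\in\mathcal D$, \eqref{eq:inner} gives
\[
\|\phi'-\hat P_k\phi'\|_n^2=\|\phi'\|_n^2-\sum_{j\le k}\langle\phi',u_j\rangle_n^2\to\|\phi'-P_k\phi'\|_w^2.
\]
The limit does not depend on the subsequence, so this holds in probability.

Let $\phi=P_k\phi$, with $\phi$ bounded in setting (R). The right-hand side above is at most $\|\phi-\phi'\|_w^2$. By \eqref{eq:sizes},
\[
\limsup\E\,\mathbf 1_\Omega\|\phi-\phi'\|_n^2\le C\lim\int(\phi-\phi')^2w_r\,d\mu=C\|\phi-\phi'\|_w^2.
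\]
Since $\|\phi-\phi'\|_w$ can be made arbitrarily small, $\|\phi-\hat P_k\phi\|_n\to0$ in probability.\qed

\subsection{Proof of Theorem \ref{thm:main}(iii)}

An isolated vertex forces $\lambda_2(\LL)=0$. We produce one by the second moment method, as in the Euclidean theory \cite{Pen}. Pass to a subsequence along which $\Theta_{\kappa'}\ge c_0>0$, where $\kappa'$ is chosen below.

For $s\ge r$, let $E(x,s)$ be the event that $B(x,2s)$ contains exactly one sample point and that this point lies in $B(x,s)$. Such a point is isolated. If $nV(x,s)\ge1$ and $V(x,2s)\le1/2$, then
\begin{equation}\label{eq:isolated}
\PP(E(x,s))=nV(x,s)(1-V(x,2s))^{n-1}\ge e^{-2nV(x,2s)}.
\end{equation}

\paragraph{A ball of small volume.} Suppose that $nV(x,r)<1$ for some $x$. Let $s$ be the smallest number of the form $2^jr$ with $nV(x,s)\ge1$. By (C1), $nV(x,2s)\le C$. So \eqref{eq:isolated} is bounded below for large $n$.

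\paragraph{No ball of small volume.} Otherwise, choose a maximal set of points $y_b$ at mutual distances greater than $4r$. Put $E_b=E(y_b,r)$ and $q_b=V(y_b,2r)$. For large $n$, all $q_b$ are at most $1/2$.

The balls $B(y_b,4r)$ cover $\M$. On each of them, $V(x,r)$, $q_b$ and $V(y_b,4r)$ are comparable. Hence, for a sufficiently large constant $\kappa'$, the variable $\Xi=\sum_b\mathbf 1_{E_b}$ satisfies
\[
\E\Xi\ge\sum_be^{-2nq_b}\ge c\,\Theta_{\kappa'}(n,r)\ge cc_0.
\]
The balls $B(y_b,2r)$ are disjoint. For $b\ne b'$ this gives
\[
\PP(E_b\cap E_{b'})=n(n-1)V(y_b,r)V(y_{b'},r)(1-q_b-q_{b'})^{n-2}\le4\PP(E_b)\PP(E_{b'}).
\]
Thus $\E\Xi^2\le\E\Xi+4(\E\Xi)^2$, and $\PP(\Xi>0)\ge(\E\Xi)^2/\E\Xi^2$ is bounded below.\qed

\subsection{Proof of Proposition \ref{prop:aniso}}

The tangent group at every point is $\mathbb H\times\R$, where $\mathbb H$ is the Heisenberg group. Its unit ball is $\{(p,s):|p|^2+s^2\le1\}$, with $|p|$ the distance from $p$ to the identity. The volume of $\{|p|\le t\}$ is proportional to $t^4$. So for a uniform point of the ball, $(|p|,s)$ has the same law as for the unit ball of $\R^4\times\R$. Hence $\E s^2=1/7$ and $\E|p|^2=4/7$.

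Let $\zeta\in\R^2$ be the horizontal part of $p$. By homogeneity, $\xi=|\zeta|^2/|p|^2$ is independent of $(|p|,s)$. With $\theta=\E\xi$, the symmetries of the ball give
\[
\Sigma=\tfrac17\operatorname{diag}(2\theta,2\theta,1).
\]

It remains to show that $\theta>1/2$. Minimizing geodesics in $\mathbb H$ project to circular arcs \cite{ABB}. An arc of length $t$ and opening angle $2\varphi$, with $0<\varphi<\pi$, ends at a point with $|\zeta|=tj(\varphi)$ and height $\pm t^2b(\varphi)$, where
\[
j(\varphi)=\frac{\sin\varphi}\varphi,\qquad b(\varphi)=\frac{\varphi-\sin\varphi\cos\varphi}{4\varphi^2}.
\]
In cylindrical coordinates, the volume element is proportional to
\[
t^3j\,(jb'-2bj')\,dt\,d\varphi=-t^3\,\frac{jj'}{2\varphi}\,dt\,d\varphi.
\]
The function $j$ decreases from $1$ to $0$ on $(0,\pi)$. Therefore $\xi=j(\varphi)^2$ has a density on $(0,1)$ proportional to $1/\varphi(\xi)$. This density is strictly increasing, so $\E\xi>1/2$.\qed

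\subsection{Proof of Proposition \ref{prop:collapse}}

Write $Y_2=p\,\partial_y$. The functions $p$ and $\partial_xp$ vanish simultaneously only where $\sin x=\sin y=0$, and there $\partial_x^2p=2$. So the fields are bracket-generating. Setting (R) applies with $Q=2$ and $U=\{p\ne0\}$. On $U$ the structure is Riemannian, and $w$ is a constant multiple of $|p|$.

By \eqref{eq:smoothpairs} and the min-max principle, it suffices to find infinitely many functions in $C_c^\infty(U)$ with disjoint supports whose Rayleigh quotients tend to zero.

For small $\eta>0$, consider the region where $\eta<y<2\eta$, $0<x<\pi/2$ and
\[
\xi=\frac{2\sin x}{\sin^2y}\in(0,1).
\]
There $|p|\asymp\eta^4\xi(1-\xi)$, $|\partial_x\xi|\le C\eta^{-2}$ and $|\partial_y\xi|\le C\eta^{-1}$. Also $w\,d\mu\asymp\eta^6\xi(1-\xi)\,d\xi\,dy$.

Fix a nonzero $\chi\in C_c^\infty(1,2)$. Using logarithmic cutoffs at $0$ and $1$, choose $\psi\in C_c^\infty(0,1)$ with $0\le\psi\le1$, with $\psi=1$ on $[1/4,3/4]$, and with
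\[
\int_0^1\psi'(\xi)^2\,\xi(1-\xi)\,d\xi\le\eta^{10}.
\]
The function $f_\eta=\chi(y/\eta)\psi(\xi)$ satisfies $|Yf_\eta|^2\le C(\eta^{-4}\psi'(\xi)^2+\eta^6)$. Hence $\En(f_\eta)\le C\eta^6\|f_\eta\|_w^2$. Taking $\eta=2^{-j}$ for large $j$ finishes the proof.\qed

\appendix
\section{Appendix}

\subsection{Smoothing at a given scale}

The following construction is standard on doubling spaces with a Poincar\'e inequality. We record it with second derivatives.

\begin{lemma}\label{lem:smooth}
Let $(y_b)$ be a maximal set of points at mutual distances greater than $s$. There is a smooth partition of unity $(\psi_b)$ with bounded overlap such that $\operatorname{supp}\psi_b\subseteq B(y_b,C_3s)$ and $s|Y\psi_b|+s^2|Y^2\psi_b|\le C$. For $f\in\mathcal W$, put $C_0=C_3+3$ and
\[
T_sf=\sum_bf_{B(y_b,s)}\psi_b,\qquad G(x)^2=\big(|Yf|^2\big)_{B(x,C_0s)}.
\]
Then
\[
\sup_{B(x,2s)}\big(|YT_sf|+s|Y^2T_sf|\big)\le CG(x).
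\]
If $K_0$ is a Borel set and $K$ contains its $(C_0+1)s$-neighbourhood, then
\[
\|G\|_{L^2(K_0)}+s^{-1}\|f-T_sf\|_{L^2(K_0)}\le C\|Yf\|_{L^2(K)}.
\]
In particular, $\mathcal W$ embeds compactly in $L^2(\mu)$.
\end{lemma}

\begin{proof}
Take $\chi_b$ from (C3) at $y_b$, and put $\psi_b=\chi_b/\sum_{b'}\chi_{b'}$. The denominator is at least $1$, and the overlap is bounded by (C1). This gives the derivative bounds.

Let $B=B(x,C_0s)$. If $\psi_b$ does not vanish on $B(x,2s)$, then $B(y_b,s)\subseteq B$. By (C1) and (C2), $|f_{B(y_b,s)}-f_B|\le CsG(x)$ for these $b$. Differentiating
\[
T_sf-f_B=\sum_b(f_{B(y_b,s)}-f_B)\psi_b
\]
proves the pointwise estimate. Together with (C2), the same formula gives
\[
\int_{B(x,s)}(f-T_sf)^2\,d\mu\le Cs^2\int_B|Yf|^2\,d\mu.
\]
Sum this over the $x=y_b$ for which $B(y_b,s)$ meets $K_0$. The bound on $G$ follows from Fubini's theorem and (C1). Compactness follows because $T_s$ has finite rank.
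\end{proof}

\subsection{The weighted form near a singular hypersurface}

\begin{lemma}\label{lem:weighted}
Let Assumption~\ref{ass:Z} hold, and put $U=\M\setminus Z$ and $w_0=w$. For all small $r\ge0$ and $\varepsilon>0$, and all $f$ with $f,Yf\in L^2_{\rm loc}(U)$,
\begin{equation}\label{eq:Hardy}
\int_{\{\rho_Z\le\varepsilon\}}f^2w_r\,d\mu\le C\varepsilon\int_U(f^2+|Yf|^2)w_r\,d\mu.
\end{equation}
The space $C_c^\infty(U)$ is dense in the form domain of $H^{\rw}$. The operator $H^{\rw}$ has compact resolvent, and its kernel consists of the functions that are locally constant on $U$.
\end{lemma}

\begin{proof}
Cover $Z$ by finitely many flow boxes with coordinates $(t,z)$, $|t|<2t_0$, in which $Z=\{t=0\}$ and some $Y_\ell$ equals $\partial_t$. Following $Y_\ell$ gives $\rho_Z\le|t|$. Smooth functions are Lipschitz for $\rho$, so after shrinking the boxes we also have $|t|\le C\rho_Z$. Thus $w_r\asymp\omega(|t|)$ with $\omega(t)=(t+r)^a$.

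Consider a line in the $t$-direction, and let $0<t<t_0<t'<2t_0$. Since $\omega$ is increasing,
\[
f(t)^2\omega(t)\le2f(t')^2\omega(t')+4t_0\int_0^{2t_0}(\partial_tf)^2\,\omega.
\]
Average over $t'$, and integrate over $0<t<C\varepsilon$ and over $z$. The side $t<0$ is treated in the same way. This proves \eqref{eq:Hardy}.

By truncation, bounded functions are dense in the form domain. Let $\chi_\varepsilon$ be $0$ where $\rho_Z\le\varepsilon^2$, be $1$ where $\rho_Z\ge\varepsilon$, and be affine in $\log\rho_Z$ in between. We have $|Y\rho_Z|\le1$ almost everywhere and $a\ge1$. Hence
\[
\int|Y\chi_\varepsilon|^2w\,d\mu\le\frac C{\log^2\varepsilon}\int_{\varepsilon^2/C}^{C\varepsilon}t^{a-2}\,dt\to0.
\]
So $\chi_\varepsilon f\to f$ in the form norm for bounded $f$. Functions with compact support in $U$ can be approximated by elements of $C_c^\infty(U)$, by the density of smooth functions in $\mathcal W$.

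Compactness of the resolvent follows from \eqref{eq:Hardy} with $r=0$ and from Lemma~\ref{lem:smooth}. Finally, $\En(f)=0$ means that $Yf=0$ on $U$. By (C2), this holds exactly when $f$ is locally constant there.
\end{proof}

\end{document}
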